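\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\def\<{\langle}
\def\>{\rangle}

\title[Optimal estimates for Weyl's embedding problem]{Optimal estimates for Weyl's embedding problem in Riemannian manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study isometric embeddings of $(M^n,g)$ into an arbitrary Riemannian manifold $(N^{n+1},\bar g)$ with positive extrinsic scalar curvature. For all $n\geq 2$ and $k\geq 0$, we bound the $C^{k,\alpha}$ norm of the second fundamental form by the $C^{k+2,\alpha}$ norms of the metrics, independently of the position and the topology of $M$. This improves an estimate of Lu for $2$-spheres with $C^{k+3}$ metrics, and the regularity required of $g$ is optimal. The main step is a Harnack inequality for the mean curvature. We show that the estimate fails for immersed spheres and in the degenerate case, and that it holds for immersed surfaces on which every geodesic has conjugate points.
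\end{abstract}

\maketitle

\section{Introduction}

Weyl asked whether every metric of positive curvature on $\mathbb S^2$ is induced by a convex surface in $\R^3$. Nirenberg \cite{N} answered the question for $g\in C^4$ and Heinz \cite{H} for $g\in C^3$; for $g\in C^{2,\alpha}$, see Schulz \cite{S}. The case of nonnegative curvature was treated by Guan and Li \cite{GL} and by Hong and Zuily \cite{HZ}. In all these works the central point is an a priori bound for the second fundamental form in terms of the metric.

Pogorelov \cite{P1,P2} and Labourie \cite{La1} solved the problem in smooth Riemannian $3$-manifolds. Guan and Lu \cite{GLu}, extending work of Li and Weinstein \cite{LW}, bounded the curvature of closed immersed hypersurfaces of any dimension with nonnegative extrinsic scalar curvature. Their estimate uses four derivatives of the metrics and an auxiliary function, such as a convex function on the ambient space. In general it depends on the position of the hypersurface.

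Lu \cite{Lu} obtained an estimate which is independent of the position. He considered an embedded $2$-sphere with extrinsic curvature at least $C_0>0$, in a $3$-manifold with scalar curvature bounded below and with minimal boundary. He bounded the second fundamental form in $C^{k,\mu}$, $\mu<1$, by the $C^{k+3}$ norms of the two metrics. The proof combines the two-dimensional theory of Heinz with a bound for the total mean curvature, which comes from the positivity of quasi-local mass \cite{WY,ST} for the region enclosed by the sphere.

More recently, Li and Su \cite{LS} solved Weyl's problem in simply connected $3$-manifolds for $C^{2,1}$ metrics. For Euclidean hypersurfaces, interior curvature estimates were proved by Guan and Qiu \cite{GQ}, and by Liang \cite{Lia} for semiconvex graphs with Lipschitz scalar curvature. For the model equation $\sigma_2(D^2u)=f(x)$, Schauder estimates are due to Zhou and Zhu \cite{ZZ} and to Chen, Zhou and Zhu \cite{CZZ}.

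In this paper we prove the position independent estimate in every dimension, for every topology and with optimal regularity. No global condition is placed on the ambient space, and the hypersurface need not enclose a region.

\medskip

Throughout, $X:(M^n,g)\to(N^{n+1},\bar g)$, $n\geq2$, is an isometric immersion of a complete connected manifold. Except in Corollary \ref{cor-existence}, metrics and maps are smooth. Let $h$ be the second fundamental form with respect to a unit normal $\nu$, let $\kappa_1\geq\dots\geq\kappa_n$ be its eigenvalues, and let $H=\sum\kappa_i$. The extrinsic scalar curvature is
\begin{align}\label{G}
\sigma_2=\sum_{i<j}\kappa_i\kappa_j=\frac{R-\bar R}{2}+\overline{Ric}(\nu,\nu).
\end{align}
If $T$ is a tensor field on $M$ and $\gamma$ is a curve from $p$ to $p'$, then $|T(p')-T(p)|_\gamma$ denotes the norm of the difference after parallel transport along $\gamma$. H\"older norms on $(M,g)$ are defined by means of these differences, over curves of length at most $1$.

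Fix $0<\alpha<1$, $\Lambda\geq1$ and an integer $k\geq0$. We assume:
\begin{enumerate}
\item $\sigma_2\geq\Lambda^{-1}$ on $M$.
\item The curvature tensor of $g$ satisfies $\|Rm\|_{C^{k,\alpha}}\leq\Lambda$.
\item For each $p\in M$ there is a local diffeomorphism $\psi$ from the unit ball of $\R^{n+1}$ to $N$ with $\psi(0)=X(p)$, $\psi^*\bar g\geq\Lambda^{-1}\delta$ and $\|\psi^*\bar g\|_{C^{k+2,\alpha}}\leq\Lambda$.
\end{enumerate}
Since $H^2=|h|^2+2\sigma_2>0$, we can and do choose $\nu$ so that $H>0$. The map $\psi$ need not be injective. Hence, by the use of harmonic coordinates on the tangent spaces, (3) holds uniformly in any complete manifold whose curvature is bounded in $C^{k,\alpha}$. If $N$ has a boundary, one first extends the metric across it.

\begin{theo}\label{thm-1}
Suppose that $X$ satisfies {\rm(1)--(3)} and is a proper embedding, for instance an embedding of a closed manifold. Then
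\begin{align}\label{main}
|h|(p)\leq \frac{C(n,\alpha,\Lambda)}{\min\{1,\inj_g(p)\}}\qquad\text{for all }p\in M.
\end{align}
If the injectivity radius of $g$ is at least $\iota>0$, then
\begin{align*}
\|h\|_{C^{k,\alpha}}\leq C(n,k,\alpha,\Lambda,\iota).
\end{align*}
\end{theo}

For $M=\mathbb S^2$ this gives the estimate of \cite[Theorem 1.1]{Lu}, with $C^{k+2,\alpha}$ norms in place of $C^{k+3}$ norms. Assumption (2) cannot be weakened, because the conclusion and the Gauss equation imply a bound of the same form. The dependence on the injectivity radius in (\ref{main}) is also sharp, see Section 6.

The proof rests on an estimate which holds for all immersions. It is expressed in the metric of the Gauss lift,
\begin{align*}
\hat g_{ij}=g_{ij}+h_{il}h^l_j.
\end{align*}
We write $\hat\ell$, $\hat d$ and $\hat B$ for the lengths, distances and closed balls of $\hat g$.

\begin{theo}\label{thm-harnack}
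Let $X$ be an immersion satisfying {\rm(1)--(3)} with $k=0$, and let $\gamma$ be a curve from $p$ to $p'$ with $\hat\ell(\gamma)=\ell$. Then, with $C=C(n,\alpha,\Lambda)$,
\begin{align*}
|\log H(p')-\log H(p)|\leq C(\ell^\alpha+\ell).
\end{align*}
If $\ell\leq1$, then $|h(p')-h(p)|_\gamma\leq CH(p)\ell^\alpha$.
\end{theo}

One would like to allow immersions in Theorem \ref{thm-1}, or to remove the dependence on the lower bound for $\sigma_2$, since both are possible in the setting of \cite{GLu}. Neither can be done, even for $2$-spheres in a fixed closed manifold.

\begin{theo}\label{thm-example}
There is a smooth metric $\bar g$ on $\mathbb S^3$ with two sequences of isometric immersions $X_j:(\mathbb S^2,g_j)\to(\mathbb S^3,\bar g)$ such that $g_j$ converges smoothly to a Riemannian metric, $\max H\to\infty$, and
\begin{enumerate}
\item[(a)] in the first sequence, $\sigma_2\geq c$ and $\max H\geq\exp(c\int H)$ for a constant $c>0$;
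\item[(b)] in the second sequence, $X_j$ is an embedding and $\sigma_2>0$.
\end{enumerate}
\end{theo}

For immersions we have the following substitute.

\begin{theo}\label{thm-immersion}
Let $M$ be closed, with injectivity radius at least $\iota>0$, and let $X$ be an immersion satisfying {\rm(1)--(3)}.
\begin{enumerate}
\item[(a)] We have $\max H\leq\exp(C\int_MH)$, where $C=C(n,\alpha,\Lambda,\iota)$.
\item[(b)] If $n=2$ and every geodesic segment of length $\ell_0$ in $(M,g)$ contains a pair of conjugate points, then $\|h\|_{C^{k,\alpha}}\leq C(k,\alpha,\Lambda,\iota,\ell_0)$.
\end{enumerate}
\end{theo}

For surfaces with more regular metrics, it goes back to Heinz and Labourie that the total mean curvature controls the curvature. The exponential rate in (a) is sharp by Theorem \ref{thm-example}. Part (b) applies whenever $g$ has positive curvature. It allows us to solve Weyl's problem for $C^{2,\alpha}$ metrics.

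\begin{coro}\label{cor-existence}
Let $\bar g$ be a complete $C^{2,\alpha}_{loc}$ metric on a $3$-manifold $N$, and let $g$ be a $C^{2,\alpha}$ metric on $\mathbb S^2$ with $\min K_g>\sup\sec_{\bar g}$. Then there is a $C^{2,\alpha}$ isometric immersion $(\mathbb S^2,g)\to(N,\bar g)$ which sends a given point to a given point.
\end{coro}

The metric $\hat g$, and the degeneration of surfaces to tubes around geodesics, come from Labourie's work \cite{La1,La2}. The Legendre--Lewy transform was applied to the $\sigma_2$ equation by Chang and Yuan \cite{CY}. Zhou and Zhu \cite{ZZ} combined it with a partial Legendre transform and a strong maximum principle to treat convex solutions of $\sigma_2(D^2u)=f(x)$, $f\in C^\alpha$. We use the same two transforms.

In a curved ambient space, the transformed equation contains terms which are not a priori controlled by $1/H$. Our main observation is that these terms form the mean curvature vector of a submanifold of codimension two, paired with a conormal. They are therefore affine in the Legendre variable and can be projected away. The resulting Harnack inequality shows that near a point of very large curvature $M$ winds many times around a thin tube. For an embedding, the tube has to close up after one turn, so the injectivity radius is small.

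\medskip

Section 2 sets up the coordinates and states the tools. Theorem \ref{thm-harnack} is proved in Section 3 and Theorem \ref{thm-1} in Section 4. Section 5 deals with immersions and Section 6 with the examples. A linear lemma is proved in the Appendix.

\section{Preliminary}

Unless stated otherwise, $C$, $c$ and $\rho_0,\rho_1,\dots$ are positive constants depending only on $n,\alpha,\Lambda$, and $A\approx B$ means $cB\leq A\leq CB$. We use the convention $h(Y,Y')=\<\bar\nabla_Y\nu,Y'\>$, and we also regard $h$ as an endomorphism. The Gauss equation is
\begin{align}\label{Gauss}
U_{ijlm}:=R_{ijlm}-\bar R_{ijlm}=h_{il}h_{jm}-h_{im}h_{jl}.
\end{align}
Put $\tau=\sum_{i<j<l}(\kappa_i\kappa_j\kappa_l)^2$, so that $\tau=0$ if $n=2$.

\begin{lemm}\label{algebra}
We have $H\geq c$, $|h|\leq H\leq n\kappa_1$ and
\begin{align*}
H-\kappa_1\approx H^{-1},\qquad |\kappa_i|\leq CH^{-1},\qquad H-\kappa_i\approx H\qquad(i\geq2).
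\end{align*}
The functions $\sigma_2$ and $\tau$ are bounded by $C$, and they are $\alpha$-H\"older with respect to $\hat d$ with constant $C$.
\end{lemm}

\begin{proof}
The first bounds follow from $H^2=|h|^2+2\sigma_2$. The same identity gives $H-\kappa_1\geq H-|h|\geq\sigma_2/H$. For $i\geq2$ we have $\kappa_i\leq|h|/\sqrt2$, and $|\kappa_1\kappa_i|\leq C$ by (\ref{Gauss}). This proves the displayed estimates.

If $Y$ is a $g$-parallel unit field along $\gamma$, then $|\bar\nabla_{\dot\gamma}Y|\leq|h\dot\gamma|\leq|\dot\gamma|_{\hat g}$. By (2) and (3), the components of $U$ in a parallel orthonormal frame are therefore bounded and $\alpha$-H\"older in $\hat g$-arclength. Both functions are polynomials in these components. Indeed, $2\sigma_2=U_{ijij}$ and
\begin{align*}
U_{acbd}U_{cedf}U_{eafb}=(\tr h^2)^3-3\tr h^2\tr h^4+2\tr h^6=6\tau.
\end{align*}
\end{proof}

Fix $1\leq a\leq C$ with $\kappa_n+a\geq1$, and put
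\begin{align*}
P=(h+a)^{-1}.
\end{align*}
Then $0<P\leq I$, $\det P\approx H^{-1}$ and $|Y|_{\hat g}\approx|P^{-1}Y|_g$.

\medskip

We next describe coordinates adapted to a point $p\in M$. We compose $\psi$ with a linear and a quadratic change of variables and restrict it to a ball of radius $c$. This gives coordinates $(x,x_{n+1})$ in which $\bar g(0)=\delta$, the Christoffel symbols $\Gamma$ of $\bar g$ vanish at $0$, $\nu(p)=-\partial_{n+1}$, and $\partial_1,\dots,\partial_n$ are principal directions at $p$ for $\kappa_1,\dots,\kappa_n$. If $\psi$ is not injective, we work on the manifold of pairs $(p',y)$ with $X(p')=\psi(y)$. It is locally isometric to $M$, and curves of length at most $c$ starting at $p$ lift to it. We suppress this in the notation.

On $\hat B_c(p)$ the normal stays close to $-\partial_{n+1}$. So $X=(x,u)$, where $x$ is a local diffeomorphism, and $du=\xi\cdot dx$ with $\xi=Du$. The functions $x,u,\xi$ vanish at $p$ and are $C$-Lipschitz for $\hat g$. Let
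\begin{align*}
\vartheta=dx_{n+1}-\xi\cdot dx,\qquad W=|\vartheta|_{\bar g},\qquad X_l=\partial_l+\xi_l\partial_{n+1}.
\end{align*}
In the coordinates $x$, the metric is $G_{lm}=\bar g(X_l,X_m)$ and
\begin{align}\label{graph}
Wh_{lm}=u_{lm}+A_{lm},\qquad A_{lm}=\vartheta(\Gamma(X_l,X_m)).
\end{align}
Put $E=A+a(WG-I)$. The matrices $E$ and $WG-I$ vanish at $p$ and are $C$-Lipschitz for $\hat g$, and
\begin{align*}
D^2u+aI=(WG-EP)P^{-1}.
\end{align*}
Therefore $z=\xi+ax$ satisfies $|dz|^2\approx\hat g$ on $\hat B_c(p)$. By lifting radial segments we obtain a local diffeomorphism $\Psi:B_{\rho_0}\subset\R^n\to M$ with $\Psi(0)=p$ and $z\circ\Psi=\mathrm{id}$. For $\rho\leq\rho_0$, curves from $p$ with $\hat\ell\leq c\rho$ lift to $B_\rho$. We regard everything as a function of $z\in B_{\rho_0}$.

The Legendre--Lewy transform $\phi=x\cdot z-u-\frac a2|x|^2$ satisfies $\phi(0)=0$, $D\phi=x$ and
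\begin{align}\label{Lewy}
D^2\phi=P(WG-EP)^{-1},\qquad P=(I+D^2\phi\,E)^{-1}D^2\phi\,WG.
\end{align}
In particular $|D^2\phi-P|\leq C|z|$. The coordinate components of a $g$-parallel unit field are $C$-Lipschitz in $\hat g$-arclength. So for a curve $\gamma$ from $z$ to $z'$ in $B_{\rho_0}$,
\begin{align}\label{compare}
|D^2\phi(z')-D^2\phi(z)|+\hat\ell(\gamma)\approx|P(z')-P(z)|_\gamma+\hat\ell(\gamma).
\end{align}

\medskip

The following lemma is the linear core of the Harnack inequality. Write points of $\R^n$ as $(q,s)\in\R\times\R^{n-1}$, and let $Q_\rho=(-\rho,\rho)^n$. Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and define
\begin{align}\label{Pi}
\Pi w(q,s)&=\int\chi(t)\big(w(t,s)+(q-t)w_q(t,s)\big)dt\\\nonumber
&=\int\big(2\chi(t)-(q-t)\chi'(t)\big)w(t,s)dt.
\end{align}
This is a projection onto the functions which are affine in $q$. It is bounded on $C^{2,\alpha}(\bar Q_4)$.

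\begin{lemm}\label{linear}
Let $L_0=\beta_0\partial_q^2+\Delta_s$, where $\beta_0\approx1$ is a constant. There is $\delta_0=\delta_0(n,\alpha,\Lambda)>0$ with the following property. Let $L$ be a linear second order operator whose coefficients differ from those of $L_0$ by at most $\delta\leq\delta_0$ in $C^\alpha(\bar Q_4)$. Suppose that $w\in C^{2,\alpha}(\bar Q_4)$, $\Pi w=0$, $0\leq w_{qq}\leq m$, and that $Lw$ is affine in $q$. Then
\begin{align*}
\|w\|_{C^{2,\alpha}(Q_3)}\leq Cm,\qquad \sup_{Q_1}w_{qq}\leq C\inf_{Q_1}w_{qq}+C\delta m.
\end{align*}
\end{lemm}

We also quote two classical results. The first is due to Hartman and Nirenberg \cite{HN}. The second is due to Pogorelov \cite{P1}, \cite[Chapter VI]{P2}, see also \cite{La1}; it is used only for Corollary \ref{cor-existence}.

\begin{lemm}\label{HN}
Up to isometries of the domain and the target, a $C^2$ isometric immersion of $\R^n$ into $\R^{n+1}$ has the form $(t,y)\mapsto(\gamma(t),y)$, where $\gamma:\R\to\R^2$ has unit speed.
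\end{lemm}

\begin{lemm}\label{Pog}
Let $K_0\in\R$. Let $(N^3,\bar g)$ be smooth and complete with $\sec_{\bar g}<K_0$, and let $g$ be a smooth metric on $\mathbb S^2$ with $K_g>K_0$. Then there is a smooth isometric immersion $(\mathbb S^2,g)\to(N,\bar g)$ which sends a given point to a given point.
\end{lemm}

\section{Harnack inequality for the mean curvature}

We begin by showing that the Gauss lift is uniformly of class $C^{1,\alpha}$.

\begin{prop}\label{prop-lift}
For every curve $\gamma$ from $p$ to $p'$ we have $|P(p')-P(p)|_\gamma\leq C\hat\ell(\gamma)^\alpha$. Consequently $\|\phi\|_{C^{2,\alpha}(B_{\rho_0})}\leq C$.
\end{prop}

\begin{proof}
Call $p$ \emph{$\rho$-regular} if $|P(p')-P(p)|_\gamma\leq\eta$ for all curves $\gamma$ from $p$ with $\hat\ell(\gamma)\leq\rho$.

\emph{Step 1.} We claim that $\eta$ and $\rho_1$ can be chosen so that, if $p$ is $\rho$-regular and $\rho\leq\rho_1$, then
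\begin{align}\label{epsreg}
|P(p')-P(p)|_\gamma\leq C\big(\hat\ell(\gamma)/\rho\big)^\alpha\quad\text{for all curves $\gamma$ from $p$}.
\end{align}
Let $\sigma_l(P)$ denote the elementary symmetric functions of $P$. The polynomial
\begin{align*}
F(P,f)&=\sigma_{n-2}(P)-(n-1)a\sigma_{n-1}(P)+\Big(\tbinom n2a^2-f\Big)\sigma_n(P)\\
&=\det P\,\big(\sigma_2(P^{-1}-a)-f\big)
\end{align*}
vanishes on $M$ when $f=\sigma_2$. At $p$, its derivative in $P$ is diagonal, with entries $-b_i$, where
\begin{align*}
b_i=\det P\,(\kappa_i+a)^2(H-\kappa_i)\approx1
\end{align*}
by Lemma \ref{algebra}. Substituting (\ref{Lewy}), we get an equation $\mathcal F(D^2\phi,z)=0$. Here $\mathcal F$ is smooth in the matrix variable, and $\mathcal F$ and its matrix derivatives are uniformly $C^\alpha$ in $z$.

On $B_{c\rho}$ we have $|D^2\phi-P(p)|\leq C(\eta+\rho)$ by (\ref{compare}). Subtracting the equations at $z,z'\in B_{c\rho}$ gives
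\begin{align*}
\Big|\sum_i b_i\big(\phi_{ii}(z)-\phi_{ii}(z')\big)\Big|\leq C(\eta+\rho^\alpha)|D^2\phi(z)-D^2\phi(z')|+C|z-z'|^\alpha.
\end{align*}
We apply the weighted interior Schauder estimate \cite[Lemma 6.1]{GT} for $\sum b_i\partial_i^2$ to $\rho^{-2}\phi(\rho\,\cdot)$, which is bounded in $C^2(B_c)$. If $\eta$ and $\rho_1$ are small, the first term on the right is absorbed, and $[D^2\phi]_{\alpha;B_{c\rho/2}}\leq C\rho^{-\alpha}$. This proves (\ref{epsreg}) when $\hat\ell(\gamma)/\rho$ is small. Otherwise (\ref{epsreg}) holds because $P$ is bounded.

\emph{Step 2.} Let $\rho(p)$ be the largest $\rho\leq\rho_1$ for which $p$ is $\rho$-regular. For a given immersion, $\rho(p)$ is locally bounded away from zero. It remains to prove that $\rho(p)\geq c$.

If this fails, there are immersions $X_j$ and points $p_j$ with $\varepsilon_j=\rho(p_j)\to0$. We may assume that $\rho\geq\varepsilon_j/2$ on $\hat B_{j\varepsilon_j}(p_j)$. Indeed, if this is false we replace $p_j$ by a point which violates it, and we repeat. The process stops, since otherwise it would give a Cauchy sequence along which $\rho\to0$.

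Take coordinates adapted to $p_j$, and let $\phi_j=\varepsilon_j^{-2}\phi(\varepsilon_j\,\cdot)$. By (\ref{epsreg}) and (\ref{compare}), a subsequence converges in $C^2_{loc}$ to some $\phi_\infty\in C^{2,\alpha}_{loc}(\R^n)$. Since $p_j$ is not $2\varepsilon_j$-regular, $D^2\phi_\infty$ is not constant. Its eigenvalues are $(\kappa_i+a)^{-1}$, where $\kappa_i$ now denote the limits of the principal curvatures and $\kappa_1=\infty$ is allowed. By Lemma \ref{algebra}, we may assume that $\sigma_2$ and $\tau$ converge to constants $f>0$ and $\tau_0\geq0$.

Suppose that $\tau_0>0$. Since $\tau\leq CH^{-2}$, the $\kappa_i$ are bounded and $\phi_\infty$ is uniformly convex. Its Legendre transform minus $\frac a2|x|^2$ is an entire solution of
\begin{align*}
\Delta u-(|D^2u|^2+2f)^{1/2}=0
\end{align*}
with bounded Hessian. This equation is concave, and uniformly elliptic on bounded sets of matrices. The Evans--Krylov estimate \cite[Theorem 17.14]{GT}, applied on large balls, shows that $D^2u$ is constant. This is a contradiction.

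Suppose that $\tau_0=0$. Then $\kappa_1>0$, $\kappa_2=f/\kappa_1$ and $\kappa_3=\dots=\kappa_n=0$ at every point, including those where $\kappa_1=\infty$. Let $z'=z+(\sqrt f-a)D\phi_\infty(z)$. The Jacobian matrix of this map is symmetric, and its eigenvalues $(\kappa_i+\sqrt f)/(\kappa_i+a)$ lie between positive constants. So the map is a diffeomorphism of $\R^n$. As a function of $z'$, the field $D\phi_\infty$ has a bounded symmetric Jacobian matrix, with trace
\begin{align*}
\sum_i\frac1{\kappa_i+\sqrt f}=\frac{n-1}{\sqrt f}.
\end{align*}
Hence this field is harmonic, and by Liouville's theorem it is affine. Again $D^2\phi_\infty$ is constant, a contradiction.
\end{proof}

Proposition \ref{prop-lift} shows that $r=1/H$ is H\"older continuous for $\hat g$. We need the same for $\log r$.

\begin{proof}[Proof of Theorem \ref{thm-harnack}]
\emph{Step 1. The partial Legendre transform.} In coordinates adapted to $p$, let
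\begin{align*}
q=\xi_1,\qquad s=(x_2,\dots,x_n),\qquad v=qx_1-u.
\end{align*}
In this proof $i,j$ range over $2,\dots,n$ and $l,m$ over $1,\dots,n$.

The map $z\mapsto(q,s)=(z_1-a\phi_1,\phi_2,\dots,\phi_n)$ is bounded in $C^{1,\alpha}$. Its Jacobian matrix at $0$ is diagonal, with entries $\kappa_1/(\kappa_1+a)\approx1$ and $1/(\kappa_i+a)\approx1$. So we may use $(q,s)\in Q_{\rho_2}$ as coordinates, and $\hat g\approx dq^2+|ds|^2$. Since $dv=x_1dq-\xi_ids_i$, we have $\|v\|_{C^{2,\alpha}}\leq C$, and
\begin{align}\label{origin}
v(0)=0,\qquad Dv(0)=0,\qquad D^2v(0)=\diag(1/\kappa_1,-\kappa_2,\dots,-\kappa_n).
\end{align}
The function $v_{qq}$ is the Jacobian determinant of $(q,s)\mapsto x$. It does not vanish, so it is positive. Moreover
\begin{align}\label{param}
X=(v_q,s,qv_q-v),\qquad\vartheta=dx_{n+1}-q\,dx_1+v_i\,dx_i.
\end{align}

We use the tangent frame $Y_1=\partial_1+q\partial_{n+1}=X_q/v_{qq}$ and $Y_i=X_{s_i}$. As a quadratic form, $D^2u=d\xi\cdot dx=v_{qq}dq^2-v_{ij}ds_ids_j$. So (\ref{graph}) becomes
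\begin{gather*}
Wh(Y_l,Y_m)=v_{qq}^{-1}\delta_{l1}\delta_{m1}+B_{lm},\\
B_{1m}=\vartheta(\Gamma(Y_1,Y_m)),\qquad B_{ij}=\vartheta(\Gamma(Y_i,Y_j))-v_{ij}.
\end{gather*}
Let $g_{lm}=\bar g(Y_l,Y_m)$, with inverse $(g^{lm})$, and let $(\tilde g^{ij})$ be the inverse of the block $(g_{ij})_{i,j\geq2}$. Taking symmetric functions with respect to $g$, we find
\begin{align*}
WH=\frac{g^{11}}{v_{qq}}+\tr B,\qquad W^2\sigma_2=\frac{g^{11}}{v_{qq}}\tilde g^{ij}B_{ij}+\sigma_2(B).
\end{align*}
At the origin $Hv_{qq}=H/\kappa_1\in[1,n]$. After decreasing $\rho_2$, the first identity gives
\begin{align}\label{Hv}
Hv_{qq}\approx1,\qquad\|Hv_{qq}\|_{C^\alpha}\leq C.
\end{align}
The second identity can be written as
\begin{align}\label{eq-v}
\mathcal M[v]+\beta v_{qq}=0,\qquad\mathcal M[v]:=\tilde g^{ij}\big(v_{ij}-\vartheta(\Gamma(Y_i,Y_j))\big),
\end{align}
where $\beta=(W^2\sigma_2-\sigma_2(B))/g^{11}$. We treat $\beta$ as a given function. It satisfies $\|\beta\|_{C^\alpha}\leq C$ and $\beta(0)=\kappa_1(H-\kappa_1)\approx1$.

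Through (\ref{param}), we regard $\mathcal M$ as an operator on all functions $v$ for which $v,Dv,v_{qi}$ are small. It is a $C^{1,\alpha}$ function of $(q,s,v,Dv,v_{qi},v_{ij})$, and it does not involve $v_{qq}$. Its essential property is the following. If $v^0=qy_1(s)-y_2(s)$ is affine in $q$, then (\ref{param}) parametrizes the submanifold
\begin{align}\label{Z}
Z(s)=(y_1(s),s,y_2(s))
\end{align}
of codimension two. In this case $Y_i$, $\tilde g^{ij}$ and $\Gamma$ do not depend on $q$, while the conormal $\vartheta^0$ given by (\ref{param}) is affine in $q$. Hence
\begin{align}\label{affine}
\mathcal M[v^0]=-\vartheta^0\big(\tilde g^{ij}\bar\nabla_{Z_i}Z_j\big)\quad\text{is affine in }q.
\end{align}

\emph{Step 2. Linearization.} Let $\rho$ be small. On $Q_{4\rho}$ define $v^0$ and $w$ by
\begin{align*}
v^0(\rho\,\cdot)=\Pi\big(v(\rho\,\cdot)\big),\qquad w=v-v^0.
\end{align*}
Then $w_{qq}=v_{qq}$. The function $\rho^{-2}v(\rho\,\cdot)$ is within $C\rho^\alpha$ of its quadratic Taylor polynomial in $C^{2,\alpha}(\bar Q_4)$. By (\ref{origin}), this polynomial and its image under $\Pi$ are polynomials of degree at most two without terms $qs_i$. So for $0\leq t\leq1$ the functions $v^t=v^0+tw$ satisfy
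\begin{align*}
|v^t|+|Dv^t|\leq C\rho,\qquad|v^t_{qi}|\leq C\rho^\alpha,\qquad\|v^t\|_{C^{2,\alpha}(Q_{4\rho})}\leq C.
\end{align*}
Let $L=\int_0^1\mathcal M'[v^t]dt+\beta\partial_q^2$, where $\mathcal M'$ is the linearization of $\mathcal M$. By (\ref{eq-v}),
\begin{align*}
Lw=\mathcal M[v]-\mathcal M[v^0]+\beta v_{qq}=-\mathcal M[v^0],
\end{align*}
which is affine in $q$.

The coefficients of $L$ are bounded in $C^\alpha(Q_{4\rho})$. When $q,s,v,Dv$ vanish, we have $\Gamma=0$ and $g_{ij}=\delta_{ij}+v_{qi}v_{qj}$. It follows that the second order coefficients of $L$ are within $C\rho^\alpha$ of those of $\beta(0)\partial_q^2+\Delta_s$. After rescaling to $Q_4$, Lemma \ref{linear} applies with $\delta=C\rho^\alpha$. In view of (\ref{Hv}), we obtain for $r=1/H$
\begin{align}\label{weak}
\sup_{Q_\rho}r\leq C\inf_{Q_\rho}r+C\rho^\alpha\sup_{Q_{4\rho}}r,\qquad\|w\|_{C^{2,\alpha}(Q_{3\rho})}\leq C\rho^{-\alpha}\sup_{Q_{4\rho}}r.
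\end{align}

\emph{Step 3. Removing the error term.} By (\ref{weak}) there is $C_1\geq1$ such that, for all $p\in M$ and $\rho\leq1/C_1$,
\begin{align}\label{weak2}
r(p)\leq C_1\inf_{\hat B_\rho(p)}r+C_1\rho^\alpha\sup_{\hat B_{C_1\rho}(p)}r.
\end{align}
Choose $\lambda$ with $(1+\frac1{2C_1})^\lambda>2C_1$, and then $\rho_3\leq1$ with $2^\lambda C_1\rho_3^\alpha\leq\frac12$. Given $p$, put $d=\rho_3-\hat d(p,\cdot)$, and let $p_0$ be a maximum point of $d^\lambda r$ on $\hat B_{\rho_3}(p)$.

Put $\rho=d(p_0)/(2C_1)$. Then $r\leq2^\lambda r(p_0)$ on $\hat B_{C_1\rho}(p_0)$, so (\ref{weak2}) gives $r\geq r(p_0)/(2C_1)$ on $\hat B_\rho(p_0)$. If $\hat d(p,p_0)>\rho$, moving a distance $\rho$ from $p_0$ towards $p$ multiplies $d$ by $1+\frac1{2C_1}$. This increases $d^\lambda r$, which is impossible. Hence $p\in\hat B_\rho(p_0)$, and
\begin{align*}
\sup_{\hat B_{\rho_3/2}(p)}r\leq2^\lambda r(p_0)\leq2^{\lambda+1}C_1r(p).
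\end{align*}

We now use Step 2 with a fixed $\rho=\rho_4$, so small that $Q_{4\rho_4}$ is mapped into $\hat B_{\rho_3/2}(p)$. This yields
\begin{align}\label{w-small}
\|w\|_{C^{2,\alpha}(Q_{3\rho_4})}+\sup_{Q_{3\rho_4}}|\mathcal M[v^0]|\leq Cr(p).
\end{align}
Since $r=w_{qq}/(Hv_{qq})$, we get $[r]_{\alpha;Q_{3\rho_4}}\leq Cr(p)$. This proves the first assertion of the theorem for $\ell\leq c$. For general $\ell$ we subdivide $\gamma$. Finally,
\begin{align*}
\frac hH=\frac{\operatorname{adj}P-a\det P\cdot I}{\sigma_{n-1}(P)-na\det P},
\end{align*}
and the denominator equals $H\det P\approx1$. By Proposition \ref{prop-lift}, $h/H$ changes by at most $C\ell^\alpha$ along $\gamma$. The second assertion follows.
\end{proof}

\section{A priori estimate for embedded hypersurfaces}

Embeddedness enters through the next lemma. It is a quantitative form of the classical principle of Tietze and Nakajima that a closed, connected, locally convex set is convex.

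\begin{lemm}\label{reach}
Let $S$ be a properly embedded hypersurface in an open ball $\mathcal B\subset\R^{n+1}$. Suppose that its Euclidean principal curvatures with respect to a unit normal field $\nu^e$ are greater than $-1/(2b)$, where $b>0$. Let $y\in S$ with $\bar B_{3b}(y)\subset\mathcal B$, and let $y'$ be joined to $y$ by a path in $S\cap B_b(y)$. Then
\begin{align}\label{support}
(y'-y)\cdot\nu^e(y)\leq\frac{|y'-y|^2}{2b}.
\end{align}
\end{lemm}

\begin{proof}
We may assume that $S$ is connected. It then divides $\mathcal B$ into two parts. Let $\Omega$ be the relatively closed part with outer normal $\nu^e$. Put
\begin{align*}
o=y+b\nu^e(y),\qquad f(x)=\tfrac12|x-o|^2,\qquad\mathcal K=\Omega\cap\bar B_{2b}(o).
\end{align*}
Let $\mathcal Z$ be the set of $x\in\mathcal K$ such that either $x=o$, or $x\in S$ and $o=x+t\nu^e(x)$ with $t\geq0$. In the second case $x$ is a critical point of $f|_S$. The Hessian there is $I+th^e>0$, because $t\leq2b$. If $t>0$, then $f$ also increases in the direction $-\nu^e$. So the compact set $\mathcal Z$ is finite and consists of strict local minima of $f|_\Omega$.

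At each point of $\mathcal K\setminus\mathcal Z$ there is a vector which decreases $f$ and, on $S$, points strictly into $\Omega$. On $S$ one can take $-Df/|Df|-\nu^e$. We sum such vectors with cutoff functions and rapidly decreasing positive weights. This gives a smooth vector field which vanishes on $\mathcal Z$ and has these two properties on $\mathcal K\setminus\mathcal Z$.

The forward flow of this field preserves $\mathcal K$, and every orbit converges to a point of $\mathcal Z$. The basin of each point of $\mathcal Z$ is open in $\mathcal K$, and therefore also closed. Since $y\in\mathcal Z$ and $y'$ is joined to $y$ in $\mathcal K$, the orbit of $y'$ converges to $y$. Thus $f(y')\geq f(y)$, which is (\ref{support}).
\end{proof}

\begin{lemm}\label{higher}
If an immersion satisfies {\rm(1)--(3)} and $H\leq H_0$, then $\|h\|_{C^{k,\alpha}}\leq C(n,k,\alpha,\Lambda,H_0)$.
\end{lemm}

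\begin{proof}
We have $\hat g\leq(1+H_0^2)g$, so the case $k=0$ follows from Theorem \ref{thm-harnack}. By (\ref{graph}), $M$ is locally the graph of a function $u$ on a ball of fixed radius, with bounded $C^{2,\alpha}$ norm. By Lemma \ref{algebra}, (\ref{G}) is a uniformly elliptic equation for $u$.

Suppose that $u$ is bounded in $C^{m+1,\alpha}$, where $1\leq m\leq k$. Then $G$, $W$, $A$, $\bar R$ and $\overline{Ric}(\nu,\nu)$ are bounded in $C^{m,\alpha}$ as functions of $x$. So is $R$, by (2) and the bound for $G$. We differentiate the equation once and apply the Schauder estimate. This bounds $u$ in $C^{m+2,\alpha}$ on a smaller ball, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
By Lemma \ref{higher} and the inequality $|h|\leq H$, it suffices to prove (\ref{main}) for $H$. Suppose that there are embeddings $X_j$ and points $p_j$ with $\iota_jH(p_j)\to\infty$, where $\iota_j=\min\{c,\inj(p_j)\}$.

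Let $o_j$ maximize $(\iota_j-d_g(p_j,\cdot))H$ on the closed $g$-ball of radius $\iota_j$ about $p_j$. Put $d_j=\iota_j-d_g(p_j,o_j)$ and $H_j=H(o_j)$. Then $d_jH_j\to\infty$, and $H\leq2H_j$ on $B_{d_j/2}(o_j)$. By the Rauch comparison theorem at $p_j$, the ball $B_{d_j}(o_j)$ has volume at least $cd_j^n$. Hence $\inj(o_j)\geq cd_j$ by the estimate of Cheeger, Gromov and Taylor \cite{CGT}.

Take ambient coordinates adapted to $o_j$. Since $X_j$ is a proper embedding, $S_j=\psi^{-1}(X_j(M_j))$ is properly embedded in a ball of radius $c$. Since $h\geq-ag$ and $\Gamma$ is bounded, the Euclidean principal curvatures of $S_j$ are at least $-C$. So Lemma \ref{reach} applies near the origin, with $b$ independent of $j$.

Now dilate by the factor $H_j$. The ambient metrics converge to the Euclidean metric. On intrinsic balls about $o_j$ whose radii tend to infinity, the rescaled second fundamental forms are bounded by $2$. A curve of rescaled length $\ell$ in such a ball has $\hat g$-length at most $3\ell$. By Theorem \ref{thm-harnack}, the rescaled hypersurfaces are therefore locally $C^{2,\alpha}$ graphs with uniform bounds. A subsequence converges in the pointed $C^2$ sense to a complete immersed hypersurface $X_\infty:M_\infty\to\R^{n+1}$.

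The rescaled intrinsic curvature tends to zero, and the rescaled injectivity radius at $o_j$ tends to infinity. Hence $M_\infty$ is isometric to $\R^n$. By Lemma \ref{HN}, $X_\infty(t,y)=(\gamma(t),y)$, where $\gamma$ has curvature $\kappa\geq0$ and $\kappa(0)=1$.

We apply Theorem \ref{thm-harnack} to curves which converge to the segment $[0,t]\times\{0\}$. Their $\hat g$-lengths tend to $\int_0^t\kappa$, so
\begin{align*}
\kappa(t)\geq\exp\Big(-C-C\int_0^t\kappa\Big),\qquad t\geq0.
\end{align*}
Therefore $\kappa>0$ on $[0,\infty)$ and $\int_0^\infty\kappa=\infty$. We parametrize this half of $\gamma$ by the angle $\theta\in[0,\infty)$ of its normal $\nu$.

After the dilation, (\ref{support}) holds with $bH_j$ in place of $b$. In the limit,
\begin{align*}
(\gamma(\theta')-\gamma(\theta))\cdot\nu(\theta)\leq0\qquad\text{for all }\theta,\theta'\geq0.
\end{align*}
We use this for the pair $\theta,\theta+2\pi$ in both orders. It shows that $\varphi=\gamma\cdot\nu$ is $2\pi$-periodic, and hence so is $\gamma=\varphi\nu+\varphi_\theta\nu_\theta$. Thus two distinct points of $M_\infty$ have the same image and the same normal.

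By $C^1$ convergence near these two points, for large $j$ there are two distinct points of $M_j$ whose rescaled images $y_j,y_j'$ satisfy
\begin{align*}
y_j'=y_j+t_j\nu^e(y_j),\qquad t_j\to0,\qquad\nu^e(y_j)\cdot\nu^e(y_j')\geq\tfrac12.
\end{align*}
Since $X_j$ is injective, $t_j\neq0$. We apply (\ref{support}) at $y_j$ if $t_j>0$, and at $y_j'$ if $t_j<0$. In both cases $|t_j|\leq t_j^2/(bH_j)$. This is impossible for large $j$.
\end{proof}

\section{Isometric immersions into Riemannian manifolds}

In this section the constants may also depend on $\iota$.

\begin{proof}[Proof of Theorem \ref{thm-immersion}{\rm(a)}]
A ball of radius $c$ about any point of $M$ lifts isometrically to the manifold of pairs in Section 2. So $z$ is single valued on this ball, and $\Psi$ is injective on $B_c$. Hence unit $\hat g$-balls have $\hat g$-volume at least $c$. The total $\hat g$-volume is $\int_M\prod(1+\kappa_i^2)^{1/2}\leq C\int_MH$. It follows that
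\begin{align*}
1+\operatorname{diam}(M,\hat g)\leq C\int_MH.
\end{align*}
Since $M$ has volume at least $c$, we also have $\min H\leq C\int_MH$. Theorem \ref{thm-harnack} now gives $\log\max H\leq C\int_MH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-immersion}{\rm(b)}]
By Lemma \ref{higher} it suffices to bound $H$. Suppose that there is a sequence of immersions with $\varepsilon=\varepsilon_j=\min r=r(p_j)\to0$. We pass to subsequences freely. By Theorem \ref{thm-harnack}, $r=O(\varepsilon)$ at bounded $\hat g$-distance from $p_j$.

\emph{Step 1. An almost parallel frame.} We work in the coordinates $(q,s)\in Q_{3\rho_4}$ of Section 3, at a point at bounded $\hat g$-distance from $p_j$. Now $Z$ in (\ref{Z}) is a curve. As $q$ varies, $\vartheta^0$ spans its conormal plane. So (\ref{affine}) and (\ref{w-small}) show that $Z$ has geodesic curvature $O(\varepsilon)$. By (\ref{param}) and (\ref{w-small}),
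\begin{align*}
X-Z=(w_q,0,qw_q-w)\qquad\text{and}\qquad\vartheta(Z')=w_s
\end{align*}
are $O(\varepsilon)$ in $C^1$.

Let $V$ be the unit vector at $X(q,s)$ whose components are proportional to those of $Z'(s)$. Then $\bar\nabla V=O(\varepsilon)$, and $\<V,\nu\>=O(\varepsilon)$ in $C^1$. Let $e_2$ be the normalized tangential part of $V$, so that $\bar\nabla e_2=O(\varepsilon)$. We complete it to an orthonormal tangent frame $e_1,e_2$, and put
\begin{align*}
\omega_i=\<dX,e_i\>,\qquad\pi_i=\<\bar\nabla\nu,e_i\>,\qquad\omega_{12}=\<\bar\nabla e_1,e_2\>.
\end{align*}
In the coordinates $(q,s)$, the forms $\omega_1,\pi_2,\omega_{12}$ are $O(\varepsilon)$, while $\omega_2,\pi_1$ are bounded in $C^\alpha$. With $K=K_g$ and $b_i=\<\bar R(e_1,e_2)\nu,e_i\>$, the structure equations are
\begin{align}\label{str1}
d\omega_2=-\omega_{12}\wedge\omega_1,\qquad d\pi_1=\omega_{12}\wedge\pi_2+b_1\,\omega_1\wedge\omega_2,
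\end{align}
and
\begin{align}\label{str2}
d\omega_1&=\omega_{12}\wedge\omega_2,\\\nonumber
d\pi_2&=-\omega_{12}\wedge\pi_1+b_2\,\omega_1\wedge\omega_2,\\\nonumber
d\omega_{12}&=-K\,\omega_1\wedge\omega_2.
\end{align}
Since $\pi_i=h_{ij}\omega_j$, we also have
\begin{gather}\label{str3}
\omega_1\wedge\omega_2=r(\pi_1\wedge\omega_2+\omega_1\wedge\pi_2),\\\nonumber
\pi_1\wedge\omega_1+\pi_2\wedge\omega_2=0,\qquad\pi_1\wedge\pi_2=\sigma_2\,\omega_1\wedge\omega_2.
\end{gather}

\emph{Step 2. The limit equation.} As in part (a), these charts are injective on a ball of fixed radius. In them $X$ and $\nu$ are bounded in $C^{1,\alpha}$. Hence $\hat g$ is bounded in $C^\alpha$, and the transition maps are bounded in $C^{1,\alpha}$. So $(M_j,\hat g_j,p_j)$ converges to a complete pointed surface, with $C^1$ convergence of the charts; see \cite[Chapter 11]{Pe}.

In each chart we may assume the following. The ambient metrics converge in $C^2$. The frames, the forms $\omega_2,\pi_1$ and the functions $K,\sigma_2,b_2,r/\varepsilon$ converge uniformly. The forms $\omega_1/\varepsilon$, $\pi_2/\varepsilon$ and $\omega_{12}/\varepsilon$ converge weakly-$*$ in $L^\infty$. Denote the limits of the four functions by $K,\sigma,b,\varrho$. Then $\sigma\approx1$ and $\varrho\geq1$.

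By (\ref{str1}), the limits of $\pi_1$ and $\omega_2$ are closed. We write them as $d\theta$ and $dt$. Then $\hat g_j\to d\theta^2+dt^2$ and $g_j\to dt^2$, so $\theta$ and $t$ are independent of the chart up to signs and additive constants. The universal cover of the limit is thus the $(\theta,t)$-plane. We work on it, and choose the signs of $e_1,e_2$ accordingly.

In the limit, $dX=e_2\,dt$, $\bar\nabla e_2=0$ and $\bar\nabla\nu=e_1\,d\theta$. Along a line $t=\mathrm{const}$, the point $X$ and the vector $e_2$ are fixed, and the pair $e_1,\nu$ rotates with unit speed. Segments of such a line have $g_j$-length tending to zero, so $K=K(t)$ by assumption (2). It follows that $\sigma=K-\bar R_{1212}$ and $b$ are trigonometric polynomials in $\theta$ of degree at most two, with bounded coefficients.

By (\ref{str3}), there is a locally bounded function $\mu$ such that
\begin{align*}
\omega_1/\varepsilon\rightharpoonup\varrho\,d\theta+\mu\,dt,\qquad\pi_2/\varepsilon\rightharpoonup-\mu\,d\theta+\sigma\varrho\,dt.
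\end{align*}
We divide (\ref{str2}) by $\varepsilon$ and pass to the limit in the sense of distributions. This is allowed, since each product contains only one weakly convergent factor. The first two equations give
\begin{align*}
\omega_{12}/\varepsilon\rightharpoonup(\mu_\theta-\varrho_t)\,d\theta+\big((\sigma\varrho)_\theta+\mu_t-b\varrho\big)\,dt.
\end{align*}
The third one then gives
\begin{align}\label{tube}
\varrho_{tt}+(\sigma\varrho)_{\theta\theta}-(b\varrho)_\theta+K(t)\varrho=0\qquad\text{on }\R^2.
\end{align}

\emph{Step 3. A geodesic without conjugate points.} Let $\varrho^\delta$ be the mollification of $\varrho$ in $\theta$. It satisfies
\begin{align*}
\varrho^\delta_{tt}+(\sigma\varrho^\delta_\theta)_\theta+K\varrho^\delta=\partial_\theta\big(\sigma\varrho^\delta_\theta-(\sigma\varrho)^\delta_\theta+(b\varrho)^\delta\big).
\end{align*}
The expression in brackets on the right is locally bounded uniformly in $\delta$, because $\sigma$ is Lipschitz in $\theta$. By the Caccioppoli inequality, $\varrho\in W^{1,2}_{loc}$. So $\varrho$ is a weak solution of (\ref{tube}), regarded as a uniformly elliptic equation in divergence form with bounded coefficients.

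These coefficients are $2\pi$-periodic in $\theta$, and the minimum of finitely many weak solutions is a supersolution. By monotone convergence,
\begin{align*}
\underline\varrho(\theta,t)=\inf_{m\in\mathbb Z}\varrho(\theta+2\pi m,t)\geq1
\end{align*}
is a periodic supersolution of (\ref{tube}) in the sense of distributions. It is continuous, since $\log\varrho$ is uniformly continuous. Integrating over a period, we find that $J(t)=\int_0^{2\pi}\underline\varrho\,d\theta$ satisfies
\begin{align*}
J>0,\qquad J''+KJ\leq0\qquad\text{on }\R.
\end{align*}
By Sturm comparison, no nontrivial solution of $y''+Ky=0$ has two zeros.

Let $\gamma_j$ be curves in $M_j$ which converge in $C^1$ to the segment $\{0\}\times[0,\ell_0]$. They lie in a bounded number of charts. In each of these, $|\dot\gamma_j-e_2|_g\to0$ and $\nabla e_2=O(\varepsilon)$. So $\dot\gamma_j$ is within $o(1)$ of a parallel unit field. By Gronwall's inequality, $\gamma_j$ is within $o(1)$ of a unit speed geodesic of $g_j$. The Gauss curvature along these geodesics converges uniformly to $K(t)$.

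Each of these geodesics contains two conjugate points, whose parameters differ by at least $c$. In the limit we obtain a nontrivial solution of $y''+Ky=0$ with two zeros. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-existence}]
We may replace $N$ by its universal cover. Choose $K_0\neq0$ and $\delta>0$ with
\begin{align*}
\sup\sec_{\bar g}<K_0-\delta,\qquad K_0+\delta<\min K_g.
\end{align*}
By mollification and a partition of unity, we find smooth complete metrics $g_j,\bar g_j$ with the same curvature bounds. They converge locally in $C^2$ to $g,\bar g$ and are locally bounded in $C^{2,\alpha}$. Let $X_j$ be the immersions given by Lemma \ref{Pog}. Their images lie in a fixed compact set, so (1)--(3) hold uniformly with $k=0$.

If $K_0>0$, Theorem \ref{thm-immersion}(b) applies with $\ell_0=\pi/\sqrt{K_0}$. If $K_0<0$, let $\Phi$ be half the squared $\bar g_j$-distance to the given point, so that $\bar\nabla^2\Phi\geq\bar g_j$. The tensor $T=Hg_j-h$ is positive and satisfies $\tr T=H$ and $\<T,h\>=2\sigma_2$. Its divergence is bounded, by the Codazzi equation. Therefore
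\begin{align*}
0=\int\operatorname{div}\big(T\nabla(\Phi\circ X_j)\big)\geq\int H-C\int|\bar\nabla\Phi|.
\end{align*}
So $\int H$ is bounded, and Theorem \ref{thm-immersion}(a) and Lemma \ref{higher} apply.

In both cases $h$ is bounded in $C^\alpha$. By the Gauss formula $\nabla dX_j=-h\nu$, the maps $X_j$ are bounded in $C^{2,\alpha}$. A subsequence converges in $C^2$ to the required immersion.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{thm-example}]
We use the hyperbolic solid torus with metric
\begin{align*}
d\rho^2+\sinh^2\rho\,d\theta^2+\cosh^2\rho\,dz^2,\qquad\theta,z\in\R/2\pi\mathbb Z.
\end{align*}
Let $0\leq\zeta\leq1$ be a smooth function supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For $0<\varepsilon\leq\mu_0$, $0\leq\mu\leq\mu_0$ and $|t|\leq2$, put
\begin{align*}
F(t)=1+\frac{t^2}2+\zeta(t)\Big(\varepsilon-\frac{\mu t^2}2\Big),\qquad D=F^2-1-F'^2.
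\end{align*}
For $|t|\leq\frac14$,
\begin{align}\label{D}
D=(F-1)^2+2\varepsilon+\mu(1-\mu)t^2,\qquad F-F''=\varepsilon+\mu+\frac{(1-\mu)t^2}2.
\end{align}
For $|t|\geq\frac14$ and small $\mu_0$, these two functions are close to $t^4/4$ and $t^2/2$. So both are positive everywhere.

Define a unit speed curve by $\cosh\rho=F$, $\theta'=\sqrt D/(F^2-1)$ and $\theta(-1)=0$. The annulus $(t,z)\mapsto(\rho(t),\theta(t),z)$ has induced metric $dt^2+F^2dz^2$. So $\sigma_2=(F-F'')/F>0$, and the principal curvatures are
\begin{align}\label{princ}
\frac{\sqrt D}F\qquad\text{and}\qquad\frac{F-F''}{\sqrt D}.
\end{align}

The angle $\Theta(\varepsilon,\mu)=\theta(1)$ is continuous in the parameters. For fixed $\mu>0$, (\ref{D}) and Fatou's lemma show that $\Theta\to\infty$ as $\varepsilon\to0$. For $\mu=0$ and $|t|\leq\frac14$,
\begin{align*}
\theta'\leq\frac12+\frac{\sqrt{2\varepsilon}}{2\varepsilon+t^2}.
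\end{align*}
As $\varepsilon,\mu\to0$, we have $\theta'\to(2+t^2/2)^{-1}\leq\frac12$ locally uniformly in $t\neq0$. Hence
\begin{align*}
\limsup_{\varepsilon\to0}\Theta(\varepsilon,0)\leq\pi+1<\frac{3\pi}2.
\end{align*}
By the intermediate value theorem, there are sequences
\begin{enumerate}
\item[(a)] $\varepsilon_j\to0$ and $\mu_j=\mu_0$, with $\Theta\in\frac{3\pi}2+2\pi\mathbb Z$;
\item[(b)] $\varepsilon_j\to0$ and $\mu_j\to0$, with $\Theta=\frac{3\pi}2$.
\end{enumerate}

All the corresponding annuli coincide for $|t|\geq\frac12$. Their parts $|t|\leq1$ lie in the solid torus $\mathcal T=\{\cosh\rho\leq\frac32\}$ and meet $\partial\mathcal T$ transversally in two fixed $z$-circles. We embed a neighbourhood of $\mathcal T$ in $\mathbb S^3$ so that the $z$-circles on $\partial\mathcal T$ are meridians of the complementary solid torus. We then close up the annuli by two fixed disjoint meridian discs, which continue them smoothly.

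Extend the hyperbolic metric from a small neighbourhood of $\mathcal T$ to $\mathbb S^3$. Multiply it by $e^{2f}$, where $f$ vanishes on the discs and near $\mathcal T$. On the discs this replaces $h$ by $h+(\partial_\nu f)g$. We take $\partial_\nu f\geq0$, and large outside collars on which $h$ is already positive. The discs are then strictly convex. This defines $\bar g$ and the spheres $X_j$. The induced metrics converge smoothly, because the functions $F$ do.

In case (a), $\sigma_2\geq c$ and $D$ is comparable to $\varepsilon_j+t^2$. By (\ref{princ}), $\max H\geq c\varepsilon_j^{-1/2}$ and $\int H\leq C|\log\varepsilon_j|$, as required.

In case (b), $\theta$ increases by less than $2\pi$ on $[-1,1]$, so $X_j$ is an embedding. The profile curves converge to two arcs which reach $\rho=0$ along rays whose angles differ by
\begin{align*}
\frac{3\pi}2-\int_{-1}^1\frac{dt}{2+t^2/2}\in\Big(\pi,\frac{3\pi}2\Big).
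\end{align*}
The limit curve has a corner. So the curvature of the profile curves, which is a principal curvature of $X_j$, is unbounded.
\end{proof}

In the same manifold, the embedded tori $\rho=\varepsilon$ are flat, with $\sigma_2=1$, $\kappa_1=\coth\varepsilon$ and injectivity radius $\pi\sinh\varepsilon$. Thus (\ref{main}) is sharp. Products with flat tori give the corresponding examples in all dimensions $n\geq3$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{linear}]
Since $w=w-\Pi w$, Taylor's formula in $q$ gives $|w|\leq Cm$. We have $(1-\Pi)Lw=0$ and $\Pi\Delta_sw=\Delta_s\Pi w=0$. Therefore
\begin{align}\label{split}
L_0w=\beta_0\Pi(w_{qq})+(1-\Pi)(L_0-L)w.
\end{align}
By (\ref{Pi}) and integration by parts, both $\Pi$ and $\Pi\partial_q^2$ have the form
\begin{align*}
f\mapsto\int\mathcal N(q,t)f(t,s)dt,
\end{align*}
with a smooth kernel $\mathcal N$ supported in $|t|<1$.

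We use the weighted interior norms of \cite[Chapters 4 and 6]{GT} on $Q_4$. For $|t|<1$, the distance from $(t,s)$ to $\partial Q_4$ is at least $\frac34$ of the distance from $(q,s)$ to $\partial Q_4$. Hence these integral operators are bounded for the norm $|\cdot|^{(2)}_{0,\alpha}$. By (\ref{split}) and \cite[Lemma 6.1]{GT},
\begin{align*}
|w|^*_{2,\alpha}\leq C\big(|w|_0+|w|^{(2)}_{0,\alpha}+\delta|w|^*_{2,\alpha}\big).
\end{align*}
We interpolate the middle term by \cite[Lemma 6.32]{GT} and take $\delta_0$ small. This gives $|w|^*_{2,\alpha}\leq C|w|_0\leq Cm$, which proves the first assertion.

Multiply $(L_0-L)w$ by a cutoff function which is supported in $Q_3$ and equals $1$ on $Q_2$. Let $w'$ be the convolution of the product with the fundamental solution of $L_0$. Then $|D^2w'|\leq C\delta m$ and $L_0(w-w')=Lw$ on $Q_2$. Since $Lw$ is affine in $q$, the function $(w-w')_{qq}+C\delta m$ is a nonnegative solution of $L_0f=0$ in the sense of distributions. It is therefore smooth, and the classical Harnack inequality gives the second assertion.
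\end{proof}

\end{document}
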